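# A short proof of first Betti number rigidity for open manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that an open $n$-manifold with $\mathrm{Ric}\ge 0$ and first Betti number $n-1$ is flat. We prove this with a single integration in polar coordinates. If the manifold is not flat, then $d(p,\cdot)^{1-n}$ is integrable over a neighbourhood of the orbit of a point $p$ in the universal cover. If $b_1\ge n-1$, the same integral dominates a multiple of the harmonic series.

## 1. Introduction

Manifolds are connected and without boundary, and *open* means complete and noncompact. The first Betti number $b_1(M)$ is the rank of $H_1(M;\mathbb Z)$. We do not assume that this group or $\pi_1(M)$ is finitely generated.

**Theorem 1** (Ye [Y1]). *Let $M$ be an open Riemannian $n$-manifold with $\mathrm{Ric}\ge0$. Then $b_1(M)\le n-1$, with equality if and only if $M$ is flat and has a torus $T^{n-1}$ as a soul.*

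### Previous work

The inequality is due to Cheeger and Gromoll [CG1]; see also Anderson [A]. The equality case has been approached in two ways.

*Volume near the cut locus.* Ye [Y1] splits the universal cover as $N^k\times\mathbb R^{n-k}$, where $N$ contains no line. Following [CG1], he confines the orbits in $N$ to a region near the cut locus, whose volume within radius $R$ is $O(R^{k-1})$. This bound just fails to give rigidity. His key lemma improves it to $o(R^{k-1})$, by dividing the region at radius $\sqrt R$ and showing that the directions contributing to the outer part have small measure. A packing argument in the product then bounds the orbit growth of the deck group. This is the simplest earlier proof I know. In [Y2], Ye extends it to RCD spaces using the Brunn–Minkowski inequality.

*Asymptotic cones.* Pan and Ye [PY] gave a second proof, and a generalization, using equivariant Gromov–Hausdorff limits and Cheeger–Colding theory. That theory also underlies two deeper recent splitting theorems for the universal cover. Huang and Huang [HH] treat manifolds of linear volume growth. Cucinotta, Magnabosco and Semola [CMS] treat manifolds whose fundamental group contains $\mathbb Z^{n-2}$.

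### What is new

Let $X$ be the Riemannian universal cover of $M$, with deck group $\Gamma$. Fix $p\in X$ and write
$$r(x)=d(p,x),\qquad |g|=d(p,gp)\quad(g\in\Gamma).$$
We deduce Theorem 1 from the following statement, which I have not seen in the literature.

**Theorem 2.** *If a complete $n$-manifold $M$ with $\mathrm{Ric}\ge0$ is not flat, then*
$$\sum_{g\in\Gamma}(1+|g|)^{1-n}<\infty .$$

The new step is to integrate the weight $r^{1-n}$ over a neighbourhood of the whole orbit in $X$. This weight cancels Bishop's bound for the volume element. Only the total time a minimizing geodesic spends near the orbit then matters, and we need not know at what distance it does so.

This removes Ye's key lemma, the $O(R^{k-1})$ estimate that it refines, and the packing estimate in the product. No asymptotic volume estimate replaces them. The conclusion is also stronger than Ye's bound $\#\{g:|g|\le R\}=o(R^{n-1})$. For example, it excludes growth like $R^{n-1}/\log R$.

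Like Ye, we use the splitting theorem and Bishop's inequality. We also borrow two elementary ideas, both proved below: the compactness argument in Step 1 comes from [CG1], and the count of group elements goes back to Milnor [M] and Anderson [A].

## 2. Classical facts

A *line* is a nonconstant geodesic, defined on $\mathbb R$, that minimizes on every interval. We use the following textbook results; see [P].

**Splitting theorem** [CG1]. A complete $n$-manifold with $\mathrm{Ric}\ge 0$ is isometric to a product $N^k\times\mathbb R^{n-k}$ in which $N$ contains no line.

**Bishop's inequality.** Let $X^n$ be complete with $\mathrm{Ric}\ge0$, and let $S\subset T_pX$ be the unit sphere. For $v\in S$, put $\gamma_v(t)=\exp_p(tv)$, and let $I_v=\{t\ge0: r(\gamma_v(t))=t\}$ be the interval on which $\gamma_v$ minimizes. For $t\in I_v$, the volume element in polar coordinates is at most $t^{n-1}\,dt\,dv$. Hence every Borel set $U\subset X$ satisfies
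$$\int_U r^{1-n}\,d\mathrm{vol}\ \le\ \int_S \operatorname{meas}\{t\in I_v:\gamma_v(t)\in U\}\,dv. \tag{1}$$

The next two results serve only to identify the soul once $M$ is known to be flat.

**Soul theorem** [CG2]. An open manifold of nonnegative sectional curvature deformation retracts onto a soul, which is a closed totally geodesic submanifold of smaller dimension.

**Bochner's theorem** [B]. A closed $m$-manifold with $\mathrm{Ric}\ge0$ has $b_1\le m$, with equality only for a flat torus.

## 3. The proof

### Proof of Theorem 2

Write $X=N^k\times\mathbb R^{n-k}$, where $N$ contains no line. Since $X$ is not flat, $k\ge2$. Let $v_N$ denote the $N$-component of a tangent vector $v$.

A geodesic in a product minimizes if and only if both its components do. So the vectors with $v_N=0$ are exactly those tangent to lines. Isometries of $X$ therefore preserve this subbundle and its orthogonal complement, and hence preserve $|v_N|$.

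Choose a closed ball $B$ about $p$, of radius in $(0,1]$, whose $\Gamma$-translates are disjoint. Put $U=\bigcup_{g\in\Gamma}gB$.

**Step 1.** *There is a constant $D$ such that every unit speed minimizing geodesic $\gamma:I\to X$ with $s=|\gamma'_N|>0$ spends time at most $2D/s$ in $U$.*

Let $K$ be the projection of $B$ to $N$. For some $D>0$, no minimizing segment in $N$ of length $2D$ has its midpoint in $K$. Otherwise, since $K$ is compact, longer and longer such segments would subconverge to a line in $N$.

Suppose $\gamma(t)\in gB$. The $N$-component of $g^{-1}\gamma$ is minimizing, has constant speed $s$, and lies in $K$ at time $t$. Hence $I$ does not contain $[t-D/s,\ t+D/s]$. So $t$ is within $D/s$ of an endpoint of $I$, which proves the claim.

**Step 2.** On $gB$ we have $r\le 1+|g|$. By (1) and Step 1, ignoring the null set $\{v\in S:v_N=0\}$,
$$\mathrm{vol}(B)\sum_{g\in\Gamma}(1+|g|)^{1-n}\ \le\ \int_U r^{1-n}\,d\mathrm{vol}\ \le\ 2D\int_S\frac{dv}{|v_N|}.$$
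The last integral is finite because $k\geq 2$. Indeed, in $T_pX=\mathbb R^k\times\mathbb R^{n-k}$,
$$\int_S\frac{dv}{|v_N|}=(n-1)\int_{|w|\le1}\frac{dw}{|w_N|}\le C\int_0^1\rho^{k-2}\,d\rho<\infty. \qquad\blacksquare$$

### Proof of Theorem 1

If $n=1$, then $M=\mathbb R$ and the statement is trivial. Let $n\ge2$, and suppose $b_1(M)\ge n-1$.

Choose $g_1,\dots,g_{n-1}\in\Gamma\cong\pi_1(M)$ with linearly independent homology classes, and put $L=\max_i|g_i|$. The elements
$$g_a=g_1^{a_1}\cdots g_{n-1}^{a_{n-1}},\qquad a\in\mathbb Z^{n-1},$$
are distinct, since their homology classes are. The triangle inequality gives $|g_a|\le L\|a\|_1$. For some $c>0$ and every integer $j\ge1$, at least $c\,j^{n-2}$ vectors $a$ have $\|a\|_1=j$. Therefore
$$\sum_{g\in\Gamma}(1+|g|)^{1-n}\ \ge\ c\sum_{j\ge1}\frac{j^{n-2}}{(1+Lj)^{n-1}}=\infty .$$
By Theorem 2, $M$ is flat.

A soul $\Sigma$ of $M$ is then a closed flat manifold, and
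$$n-1\le b_1(M)=b_1(\Sigma)\le\dim\Sigma\le n-1 .$$
So $b_1(M)=n-1$, and $\Sigma$ is a flat torus $T^{n-1}$ by Bochner's theorem.

Conversely, if $T^{n-1}$ is a soul of $M$, then $b_1(M)=b_1(T^{n-1})=n-1$. $\blacksquare$

## 4. Complement: Ye's other characterizations

This section is not needed for Theorem 1. It shows that the other rigidity statements of [Y1], Theorems 2, 3 and 5 there, also follow from our Theorem 2. Put $\nu(R)=\#\{g\in\Gamma:|g|\le R\}$.

**Corollary 3.** *For an open $n$-manifold $M$ with $\mathrm{Ric}\ge0$ and $n\ge2$, the following are equivalent.*

- (a) *$M$ is flat with an $(n-1)$-dimensional soul.*
- (b) *$\Gamma$ has a finitely generated virtually nilpotent subgroup of rank (Hirsch length) $n-1$.*
- (c) *$\limsup_{R\to\infty}\nu(R)/R^{n-1}>0$.*
- (d) *$\liminf_{R\to\infty}\nu(R)/R^{n-1}>0$.*
- (e) *$M$ has linear volume growth and $X$ has Euclidean volume growth.*
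- (f) *$\sum_{g\in\Gamma}(1+|g|)^{1-n}=\infty$.*

*In particular, $\nu(R)=o(R^{n-1})$ if $M$ is not flat.*

*Proof.* Moving $p$ changes $|g|$ by a bounded amount, so the conditions do not depend on $p$.

(b)⇒(d). The subgroup has a subnormal series with $n-1$ infinite cyclic factors. Lift generators of these factors, in increasing order, to $g_1,\dots,g_{n-1}$. The products $g_a$ are distinct, because the exponents can be read off successively from the top factor down. As before, $|g_a|\le L\|a\|_1$, which gives (d).

(e)⇒(d). If $x$ and $gx$ both lie in $B_R(p)$, then $|g|\le2R$. So the covering map $\pi:X\to M$ is at most $\nu(2R)$-to-one on $B_R(p)$. Thus $\mathrm{vol}\,B_R(p)\le\nu(2R)\,\mathrm{vol}\,B_R(\pi(p))$, which gives (d).

(d)⇒(c) is immediate.

(c)⇒(f). If the series converges, then by dominated convergence
$$\nu(R)(1+R)^{1-n}=\sum_{|g|\le R}(1+R)^{1-n}\longrightarrow0 .$$

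(f)⇒(a). By Theorem 2, $X=\mathbb R^n$. The preimage $A$ of a soul $\Sigma$ is connected, complete and totally geodesic. It is therefore a $\Gamma$-invariant affine subspace, of dimension $m\le n-1$. Take $p\in A$. The orbit $\Gamma p$ is a uniformly separated subset of $A\cong\mathbb R^m$, so the series would converge if $m<n-1$.

(a)⇒(b) and (e). By Bieberbach's theorem, the fundamental group of a closed flat $(n-1)$-manifold contains $\mathbb Z^{n-1}$. Applied to $\Sigma$, this gives (b). The $R$-neighbourhood of the compact set $\Sigma$ is the quotient of the slab $A\times(-R,R)\subset X=\mathbb R^n$. It has volume $2R\,\mathrm{vol}(\Sigma)$, which gives (e). $\blacksquare$
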